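\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{problem}[thm]{Problem}

\newcommand{\D}{\mathbb D}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\En}{\mathcal E}
\newcommand{\Tl}{\mathcal T}
\newcommand{\dH}{d_{\mathbb H}}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}

\title{\scshape Stochastic hyperbolic triangulations have
H\"older continuous exit measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that random walk on the circle packing of the planar stochastic
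hyperbolic triangulation, or of the hyperbolic Poisson--Delaunay
triangulation, has a H\"older continuous exit measure. For general
unimodular triangulations this fails, however fast the degree distribution
decays. We also show that the centres of the packing have finite Dirichlet
energy whenever the degree has a moment of order $3/2$, and that this
exponent is best possible. This settles two problems of Angel, Hutchcroft,
Nachmias \& Ray.
\end{abstract}

\section{Introduction}

A theorem of Benjamini \& Schramm \cite{BS96} says that if a triangulation
of bounded degree is circle packed in the unit disc $\D$, then random walk
converges to a point of $\partial\D$, and the law $\omega$ of this point has
no atoms. We call $\omega$ the \emph{exit measure}. Convergence comes from
the fact that the map $z$ sending each vertex to the centre of its disc has
finite Dirichlet energy, because the discs have finite total area. See
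\cite{ABGN} for the finer boundary theory in this case.

Without a bound on the degrees these conclusions are false: by adding discs
to the interstices of a packing one can make the walk spiral, or create
atoms \cite{AHNR}. But the two standard random models do have unbounded
degrees. One is Curien's \emph{planar stochastic hyperbolic triangulation}
(PSHT) $\mathbf T_\kappa$, where $0<\kappa<2/27$ \cite{Cur}, a variant of
which is the local limit of uniform triangulations of high genus \cite{BL}.
The other is the \emph{Poisson--Delaunay triangulation} of the hyperbolic
plane $\Hy$ \cite{BPP}. With these models in mind, Angel, Hutchcroft,
Nachmias \& Ray \cite{AHNR} proved that $\omega$ exists and has no atoms for
every unimodular hyperbolic triangulation $(G,\rho)$ with
$\Ex\deg(\rho)^2<\infty$. Two of the problems they left open
\cite[Section~8]{AHNR} are whether $z$ still has finite energy, and whether
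$\omega$ is \emph{H\"older continuous}, that is, whether there are $c,C>0$
such that
\[
 \omega(I)\le C|I|^c\qquad\text{for every arc } I\subseteq\partial\D .
\]
We solve both problems. Our main result is that H\"older continuity holds in
the two models.

\begin{thm}\label{main}
Let $G$ be the PSHT with any parameter $\kappa\in(0,2/27)$, or the
Poisson--Delaunay triangulation of $\Hy$ with any intensity $\lambda>0$.
Then the exit measure of the circle packing of $G$ is almost surely H\"older
continuous, with an exponent depending only on $\kappa$ or $\lambda$.
\end{thm}

The PSHT has parallel edges, and as in \cite{AHNR} it is packed by means of
its simple core; see Section~\ref{sec:cp}.

In the generality in which it was asked, however, the question has a
negative answer, and stronger moment conditions do not help.

\begin{thm}\label{nonholder}
For every sequence $(\eps_j)$ of positive reals there is a simple unimodular
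hyperbolic triangulation $(G,\rho)$ with $\Pb(\deg(\rho)\ge j)\le\eps_j$ for
all $j>20$, whose exit measure exists but is almost surely not H\"older
continuous.
\end{thm}

The answer to the energy problem is positive, and the second moment turns
out to be more than is needed.

\begin{thm}\label{energy}
Let $(G,\rho)$ be a unimodular hyperbolic triangulation with
$\Ex\deg(\rho)^{3/2}<\infty$. Then $z$ has finite Dirichlet energy almost
surely. This becomes false if $3/2$ is replaced by any smaller exponent.
\end{thm}

In particular, a moment of order $3/2$ suffices for the walk to converge
(Corollary~\ref{conv}).

Earlier quantitative results on exit measures of such graphs concern their
dimension, and the natural embedding rather than the circle packing.
Carrasco, Lessa \& Paquette \cite{CLP} bounded this dimension for
Poisson--Delaunay graphs of low intensity, and Sakamoto proved a dimension
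formula \cite{Sak1} as well as singularity \cite{Sak2}. The dimension
describes $\omega$ near typical points, while H\"older continuity is a bound
at every point. The examples of Theorem~\ref{nonholder} exploit this
difference: we find the bad arcs near a countable set of points. It would be
interesting to have a uniform bound in the other direction too.

\begin{problem}
In the setting of Theorem~\ref{main}, are there almost surely $b,c>0$ such
that $\omega(I)\ge c|I|^b$ for every arc $I$?
\end{problem}

Let us describe how Theorem~\ref{main} is proved. For a finite vertex set
$S$, let $\vol(S)$ be the sum of the degrees of its vertices, and let
$\partial S$ be the set of vertices \emph{of $S$} having a neighbour outside
$S$. We say that $G$ has \emph{anchored inner expansion} with constant
$K\ge1$, if there are a vertex $o$ and a number $C$ such that
\begin{equation}\label{aie}
 \vol(S)\le K|\partial S|+C
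 \qquad\text{for every finite connected } S\ni o .
\end{equation}
Since degrees are counted on the left but not on the right, this single
condition both forces expansion and limits the accumulation of high degrees.
It is all that we need to know about our graphs.

\begin{thm}\label{criterion}
Let $G$ be a hyperbolic triangulation that has anchored inner expansion with
constant $K$. If its exit measure exists, then it is H\"older continuous
with an exponent depending only on $K$.
\end{thm}

To prove this we give each vertex a length equal to its degree, and show
that the Green function decays exponentially in the resulting distance. This
distance dominates the hyperbolic distance in the packing, and an energy
estimate converts the decay into a bound on $\omega$.

Both models are known to have anchored \emph{edge} expansion \cite{Cur,BPP},
which is weaker than \eqref{aie}. We obtain \eqref{aie} by showing that a
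connected set of few vertices is exponentially unlikely to surround, or be
adjacent to, many vertices.

Section~\ref{sec:prelim} collects definitions and known facts. The positive
part of Theorem~\ref{energy} is proved in Section~\ref{sec:energy}, and
Theorem~\ref{criterion} in Section~\ref{sec:aie}. The two models are treated
in Section~\ref{sec:hulls}, and Theorem~\ref{main} follows in
Section~\ref{sec:main}. Sections~\ref{sec:light}--\ref{sec:tight} contain
the counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Our graphs $G=(V,E)$ are connected, locally finite and loopless. Parallel
edges are allowed, and are counted with multiplicity in degrees and in sums
over the neighbours $v\sim u$ of a vertex $u$. A vertex set is
\emph{connected} if it induces a connected subgraph. A \emph{triangulation}
is an infinite graph embedded in the plane so that compact sets meet
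finitely many edges and all faces are triangles. The letters $c,C$ denote
positive constants that may change from line to line.

\subsection{Circle packings}\label{sec:cp}

We identify $\Hy$ with $\D$ and write $\dH$ for its metric. A simple
triangulation is \emph{hyperbolic} if it is the tangency graph of a circle
packing $(D_v)_{v\in V}$ with carrier $\D$. Such a packing is locally finite
in $\D$, and unique up to isometries of $\Hy$ \cite{Sch,HS93}. Hyperbolic
triangulations are transient \cite{HS95}.

The \emph{core} of a triangulation is obtained by deleting all vertices that
lie inside a 2-cycle and merging parallel edges; see
\cite[Section~7]{AHNR}. We call a triangulation hyperbolic if its core is a
hyperbolic triangulation. In that case we pack the core, and represent each
remaining vertex by a disc of radius $0$, placed at the point where the
discs of the outermost 2-cycle surrounding it touch.

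We write $z(v),r(v)$ for the Euclidean centre and radius of $D_v$, and
$z_h(v),R(v)$ for its hyperbolic centre and radius. Thus
$|z(u)-z(v)|=r(u)+r(v)$ for every edge $uv$. A point at hyperbolic distance
$s$ from $0$ has modulus $\tanh(s/2)\le1-e^{-s}$. Hence if
$s=\dH(0,z_h(v))$, then
\begin{equation}\label{radius}
 r(v)=\frac12\Big(\tanh\frac{s+R(v)}2-\tanh\frac{s-R(v)}2\Big)
 =\frac{\sinh R(v)}{\cosh s+\cosh R(v)} .
\end{equation}
We will also use the standard bound
\begin{equation}\label{ring}
 e^{R(v)}\le \deg(v)/2 .
\end{equation}
To check it for a vertex of the core, move $z_h(v)$ to $0$. The neighbouring
discs have radii at most $(1-r(v))/2$, so each subtends at $0$ an angle of at
most $2\arcsin e^{-R(v)}\le\pi e^{-R(v)}$. These angles add up to at least
$2\pi$.

\subsection{Energy and random walks}

For functions $f,h$ on $V$ we let
$\En(f,h):=\sum_{uv\in E}(f(u)-f(v))(h(u)-h(v))$. The \emph{Dirichlet energy}
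of $f$ is $\En(f):=\sum_{uv\in E}|f(u)-f(v)|^2$. Note that
\begin{equation}\label{Ez}
 \sum_v\deg(v)r(v)^2\le\En(z)\le2\sum_v\deg(v)r(v)^2 .
\end{equation}

Let $(X_t)$ be simple random walk from a vertex $o$ of a transient graph.
The \emph{Green function} $g(v)$ is the expected number of visits to $v$,
divided by $\deg(v)$. Fix an exhaustion of $V$ by finite sets $V_n\ni o$,
let $\tau_n$ be the exit time of $V_n$, and define $g_n$ like $g$ but
counting only visits before $\tau_n$. Then $g_n\uparrow g$, and every real
function $f$ on $V$ satisfies
\begin{equation}\label{green}
 \En(g_n,f)=f(o)-\Ex_o f(X_{\tau_n}) .
\end{equation}
Moreover, $g$ is \emph{superharmonic}, that is,
$\sum_{v\sim u}g(v)\le\deg(u)g(u)$ for every $u$, and $g_n$ is superharmonic
on $V_n$. See \cite{LP} for these facts.

If $G$ is a hyperbolic triangulation and $z(X_t)$ converges almost surely,
then the limit lies in $\partial\D$, and its law is the exit measure
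$\omega=\omega_o$. Isometries of $\Hy$ are bi-Lipschitz in the Euclidean
metric, and $\omega_v\le\deg(u)\,\omega_u$ for every edge $uv$. So neither
the finiteness of $\En(z)$, nor H\"older continuity with a given exponent,
depends on the choice of the packing or of $o$.

\subsection{Unimodularity}

A random rooted triangulation $(G,\rho)$ is \emph{unimodular} if it
satisfies the mass transport principle
$\Ex\sum_vF(G,\rho,v)=\Ex\sum_uF(G,u,\rho)$ for every non-negative Borel
function $F$ of doubly rooted triangulations. In that case, a property that
almost surely holds at $\rho$ almost surely holds at every vertex
\cite[Lemma~2.3]{AL}. Isometry-invariant quantities of the packing are Borel
functions of the triangulation \cite[Section~3]{AHNR}, and so they can be
used in $F$.

The Poisson--Delaunay triangulation is unimodular, and so is the PSHT after
its law is biased by $1/\deg(\rho)$. Both are almost surely hyperbolic. See
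\cite[Sections~2 and~7]{AHNR}.

\section{The energy of the centres}\label{sec:energy}

In this section we prove the first statement of Theorem~\ref{energy}. The
idea is to average \eqref{Ez} over the choice of the point of $\Hy$ that is
placed at the origin. Done directly, this would need a second moment. We
gain by truncating each term at $1$, which does not affect the convergence
of the series.

\begin{proof}[Proof of the first statement of Theorem~\ref{energy}]
Let $a_v:=\sqrt{\deg(v)}\,\sinh R(v)$. By \eqref{ring} we have
$a_v\le\deg(v)^{3/2}/4$. For $x\in\Hy$ put
\[
 F_v(x):=\min\Big\{1,\ \frac{a_v^2}{\cosh^2\dH(x,z_h(v))}\Big\}.
\]
We integrate with respect to hyperbolic area, using the variable
$y=\cosh\dH(x,z_h(v))$:
\[
 \int_{\Hy}F_v=2\pi\int_1^\infty\min\{1,a_v^2/y^2\}\,dy
 \le4\pi a_v\le\pi\deg(v)^{3/2}.
\]
Let each vertex $u$ send mass $\int_{D_u}F_v$ to each vertex $v$. As the
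discs have disjoint interiors, the mass transport principle gives
\[
 \Ex\int_{D_\rho}\sum_vF_v=\Ex\sum_u\int_{D_u}F_\rho
 \le\pi\,\Ex\deg(\rho)^{3/2}<\infty .
\]
So almost surely $\sum_vF_v$ is integrable over every $D_u$, and in
particular it is finite at some point $x$. Move $x$ to $0$. By
\eqref{radius} we then have $\min\{1,\deg(v)r(v)^2\}\le F_v(0)$ for every
$v$. Hence $\sum_v\deg(v)r(v)^2<\infty$, and we conclude by \eqref{Ez}.
\end{proof}

Ancona, Lyons \& Peres \cite{ALP} proved that a function of finite energy on
a transient graph converges almost surely along random walk. This yields

\begin{cor}\label{conv}
A unimodular hyperbolic triangulation with $\Ex\deg(\rho)^{3/2}<\infty$
almost surely has an exit measure. \qed
\end{cor}

\section{Anchored inner expansion}\label{sec:aie}

All graphs in this section are deterministic.

\subsection{Decay of the Green function}

We start by removing the parts of $G$ that expand badly. This is a form of
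Vir\'ag's decomposition into islands and oceans \cite{Vir}; the greedy
procedure is similar to one in \cite{BLS}.

\begin{lem}\label{islands}
For every infinite graph $G$ and every $\eta>0$ there are finite vertex sets
$U_0\subseteq U_1\subseteq\cdots$ such that, with $W:=V\sm\bigcup_nU_n$,
\begin{enumerate}[A)]
\item every component $Y$ of every $G[U_n]$ satisfies
$|\partial Y|\le\eta\vol(Y)$, and
\item every finitely supported $f$ satisfies
$\eta^2\sum_{u\in W}\deg(u)f(u)^2\le2\,\En(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(A_n)$ be a sequence in which every finite connected set appears
infinitely often. Start with $U_0=\emptyset$. Put $U_n:=U_{n-1}\cup A_n$ if
$A_n$ is disjoint from $U_{n-1}$ and sends fewer than $\eta\vol(A_n)$ edges
to $V\sm(U_{n-1}\cup A_n)$. Otherwise put $U_n:=U_{n-1}$.

A component $Y$ of $G[U_n]$ is a disjoint union of sets that were added.
Every edge leaving $Y$ ends outside $U_n$, and so it was counted when its
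endvertex in $Y$ was added. This proves A).

Every finite connected $A\subseteq W$ sends at least $\eta\vol(A)$ edges to
$W\sm A$. For otherwise it would have been added once its finitely many
neighbours outside $W$ had appeared in $U_n$. Summing over components, we
obtain the same for every finite $A\subseteq W$. Apply this to the sets
$\{u\in W: f(u)^2>t\}$, integrate over $t>0$, and use Cauchy--Schwarz:
\[
 \eta\sum_{u\in W}\deg(u)f(u)^2
 \le\sum_{uv\in E(G[W])}|f(u)^2-f(v)^2|
 \le\Big(2\,\En(f)\sum_{u\in W}\deg(u)f(u)^2\Big)^{1/2}.
\]
This proves B).
\end{proof}

Let $\ell(v)$ denote the least volume of (the vertex set of) an
$o$--$v$~path.

\begin{lem}\label{decay}
Let $G$ be a transient graph satisfying \eqref{aie}. Then
$g(v)\le Ce^{-c\,\ell(v)}$ for every $v\in V$, where $c$ depends only on $K$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{islands} with $\eta=1/(2K)$. Let $d(v)$ be the least number
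of edges meeting $W$ on an $o$--$v$~path. We claim that
\begin{equation}\label{ld}
 \ell(v)\le2Kd(v)+C .
\end{equation}
To see this, let $P$ be a path attaining $d(v)$. It has at most $d(v)+1$
vertices in $W$, and its other vertices lie in some $U_n$. Let $S$ be the
union of $P$ with the components of $G[U_n]$ that meet $P$. Then $S$ is
connected and contains $o$, and A) gives
$|\partial S|\le d(v)+1+\eta\vol(S)$. By \eqref{aie} we obtain
$\vol(S)\le Kd(v)+\vol(S)/2+C$. Since $\ell(v)\le\vol(S)$, the claim follows.

Next we use Agmon's method of exponential weights \cite{Agm}. Let
$\psi:=(1+\eta/2)^{d}$. Expanding the squares, we find
\[
 \En(\psi g_n)=\En(g_n,\psi^2g_n)
 +\sum_{uv\in E}g_n(u)g_n(v)\big(\psi(u)-\psi(v)\big)^2 .
\]
The first term equals $g_n(o)$ by \eqref{green}. In the sum, an edge
contributes only if it has an endvertex $u\in W$, and then
$|\psi(u)-\psi(v)|\le\eta\psi(u)/2$. As $g_n$ is superharmonic wherever it is
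non-zero, the sum is at most
\[
 \frac{\eta^2}4\sum_{u\in W}\psi(u)^2g_n(u)\sum_{v\sim u}g_n(v)
 \le\frac{\eta^2}4\sum_{u\in W}\deg(u)\psi(u)^2g_n(u)^2
 \le\frac12\,\En(\psi g_n),
\]
where the last step is B). Thus $\En(\psi g_n)\le2g(o)$.

There is an $o$--$v$~path with at most $\ell(v)$ edges, and Cauchy--Schwarz
along it yields $\psi(v)g_n(v)\le g(o)+\sqrt{2g(o)\ell(v)}$. Letting
$n\to\infty$ and using \eqref{ld} completes the proof.
\end{proof}

\subsection{From the Green function to the exit measure}

In this subsection $B(\xi,\delta)$ denotes a closed Euclidean disc.

\begin{lem}\label{arc}
Let $G$ be a hyperbolic triangulation that has an exit measure. Let
$\xi\in\partial\D$ and $\delta>0$ be such that $z(o)\notin B(\xi,2\delta)$.
Then
\[
 \omega_o\big(B(\xi,\delta)\big)^2\le600\sqrt{g(o)}\;\Sigma,
 \quad\text{where}\quad
 \Sigma:=\sup_{u:\,D_u\cap B(\xi,2\delta)\ne\emptyset}\deg(u)\sqrt{g(u)} .
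\]
\end{lem}

\begin{proof}
Let $\varphi:\mathbb C\to[0,1]$ be a $1/\delta$-Lipschitz function that is
$1$ on $B(\xi,\delta)$ and $0$ outside $B(\xi,2\delta)$, and let
$f:=\varphi\circ z$. Put $b(u):=\min\{r(u),4\delta\}$ if $D_u$ meets
$B(\xi,2\delta)$, and $b(u):=0$ otherwise. For an edge $uv$, the segment from
$z(u)$ to $z(v)$ consists of a radius of $D_u$ and a radius of $D_v$, and so
\[
 |f(u)-f(v)|\le\big(b(u)+b(v)\big)/\delta .
\]
If $b(u)>0$, then $D_u\cap B(\xi,10\delta)$ contains a disc of radius $b(u)$.
Comparing areas gives $\sum_ub(u)^2\le100\delta^2$.

Let $m_{uv}:=\max\{g_n(u),g_n(v)\}^{1/2}$. Since $f(o)=0$, equation
\eqref{green} and Cauchy--Schwarz yield
\[
 \big(\Ex_of(X_{\tau_n})\big)^2
 \le\sum_{uv}\frac{(g_n(u)-g_n(v))^2}{m_{uv}}
 \cdot\sum_{uv}m_{uv}\big(f(u)-f(v)\big)^2,
\]
where we sum over the edges with $m_{uv}>0$. As
$\sqrt{g_n(u)}+\sqrt{g_n(v)}\le2m_{uv}$, the first factor is at most
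$2\,\En(g_n,\sqrt{g_n})$, which equals $2\sqrt{g_n(o)}$ by \eqref{green}.
For the second factor, concavity and the superharmonicity of $g$ give
\[
 \sum_{v\sim u}m_{uv}\le\sum_{v\sim u}\sqrt{g(u)+g(v)}
 \le\deg(u)\sqrt{2g(u)} .
\]
Hence the second factor is at most
$2\delta^{-2}\sum_ub(u)^2\deg(u)\sqrt{2g(u)}\le200\sqrt2\,\Sigma$. Finally,
$\Ex_of(X_{\tau_n})\to\int\varphi\,d\omega_o\ge\omega_o(B(\xi,\delta))$ as
$n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
By \eqref{ring} we have $2R(v)\le\deg(v)$ for every $v$. Following a path of
volume $\ell(u)$ from $o$ to $u$, we see that all of $D_u$ lies within
hyperbolic distance $\ell(u)+C$ of $0$. So if $D_u$ meets $B(\xi,2\delta)$
for some $\xi\in\partial\D$, then $\ell(u)\ge\log(1/\delta)-C$. Let $c$ be
the constant of Lemma~\ref{decay}. Since $\deg(u)\le\ell(u)$, every such $u$
satisfies
\[
 \deg(u)\sqrt{g(u)}\le C\ell(u)e^{-c\,\ell(u)/2}\le C\delta^{c/4}.
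\]
By Lemma~\ref{arc}, we have $\omega_o(B(\xi,\delta))\le C\delta^{c/8}$ for
all $\xi\in\partial\D$ and all $\delta<(1-|z(o)|)/2$.
\end{proof}

\section{Hulls of connected sets}\label{sec:hulls}

\subsection{Light sets}\label{sec:lightsets}

Let $A$ be a finite vertex set of a triangulation. Its \emph{hull} $H(A)$ is
the union of the closed faces incident with $A$, together with all bounded
components of the complement of that union. Let $N(A)$ be the number of
vertices in $H(A)$. If $A$ is connected, then $H(A)$ is a triangulated closed
disc, and by Euler's formula it has at most $3N(A)$ edges. We call $A$
\emph{$\eps$-light} if it is connected and $|A|\le\eps N(A)$.

We encode connected sets containing $\rho$ as follows. Given a set
$J=\{1=j_1<j_2<\dots<j_k\}$ of integers, we maintain a list of vertices,
which initially consists of $\rho$. In round $i$, let $a_i$ be the $j_i$th
vertex of the list, stopping if there is none. Then append to the list the
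vertices of $H(\{a_1,\dots,a_i\})$ that are not yet on it, in an order
determined by this hull and a fixed root edge. Let $A(J)$ be the set of the
$a_i$.

\begin{obs}\label{code}
Every finite connected $A\ni\rho$ equals $A(J)$ for some
$J\subseteq\{1,\dots,N(A)\}$ with $|J|=|A|$.
\end{obs}

\begin{proof}
In each round choose the first vertex of $A$ on the list that has not been
chosen before. As $A$ is connected, there is such a vertex until $A$ is
exhausted. The chosen positions increase, and the list stays inside $H(A)$.
\end{proof}

For $\eps\le1$, the number of sets $J\subseteq\{1,\dots,n\}$ with
$|J|\le\eps n$ is at most $(e/\eps)^{\eps n}$. Note that
$(e/\eps)^\eps\to1$ as $\eps\to0$.

\begin{lem}\label{hull}
Let $(G,\rho)$ be a unimodular triangulation. Suppose there are
$\eps,c,C>0$ such that for every $n$,
\begin{equation}\label{H}
 \Pb\big(\text{there is an $\eps$-light set $A\ni\rho$ with }N(A)=n\big)
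 \le Ce^{-cn}.
\end{equation}
Then there is a deterministic $K$ such that $G$ almost surely has anchored
inner expansion with constant $K$.
\end{lem}

\begin{proof}
Decreasing $\eps$ preserves \eqref{H}, so we may assume that
$(e/\eps)^\eps<e^{c}$. By Observation~\ref{code}, the expected number of
$\eps$-light sets $A\ni\rho$ with $N(A)=n$ is at most
$C(e/\eps)^{\eps n}e^{-cn}$. Let $u$ send one unit of mass to $v$ for each
$\eps$-light $A$ with $u\in A$ and $v\in H(A)$. The expected mass sent by
$\rho$ is at most $C\sum_nn(e/\eps)^{\eps n}e^{-cn}<\infty$. Hence $\rho$
almost surely receives finite mass, which means that it lies in the hulls of
only finitely many $\eps$-light sets. So there is a random $C'<\infty$ such
that
\begin{equation}\label{NA}
 N(A)\le|A|/\eps+C'
 \qquad\text{for every finite connected $A$ with }\rho\in H(A).
\end{equation}

Now let $S\ni\rho$ be finite and connected. Let $A$ be the set of vertices on
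the boundary of the unbounded face of the plane graph $G[S]$. Then $A$ is
connected, and $H(A)$ contains $S$ as well as every edge incident with $S$.
Each $a\in A$ is incident with a triangle of $G$ lying in the unbounded face
of $G[S]$. This triangle has a vertex outside $S$, since otherwise it would
be a bounded face of $G[S]$. Thus $A\subseteq\partial S$, and \eqref{NA}
gives $\vol(S)\le6N(A)\le6|\partial S|/\eps+6C'$.
\end{proof}

\subsection{The PSHT}

We use the peeling process, which was introduced for the UIPT by Angel
\cite{Ang}. The following facts are from \cite[Sections~1 and~2.1]{Cur}.

Write $\kappa=\alpha^2(1-\alpha)/2$ with $\alpha\in(2/3,1)$, and let
$\beta:=\kappa/\alpha$. The process starts from the root edge of
$\mathbf T_\kappa$, whose origin is $\rho$, regarded as a 2-gon. At each step
the explored part is bounded by a cycle of some length $p\ge2$. We choose an
edge of this cycle, depending only on what has been explored. We then reveal
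the face on its other side, and the finite region that this face encloses if
there is one. There are positive numbers $C_2,C_3,\dots$, with $\beta^pC_p$
increasing in $p$, such that the outcomes have these conditional
probabilities:
\begin{enumerate}[I)]
\item the third vertex of the face is new with probability
$\kappa C_{p+1}/C_p$;
\item let $1\le i\le p-2$, fix a side of the chosen edge, and fix a
triangulation of the $(i+1)$-gon with $k$ inner vertices. The probability
that the face cuts off $i$ boundary edges on that side, and encloses that
triangulation, is $\kappa^kC_{p-i}/C_p$.
\end{enumerate}
For $i=1$ the triangulation consisting of a single edge is allowed. The sum
$Z_{i+1}(\kappa)$ of $\kappa^k$ over all triangulations of the $(i+1)$-gon
satisfies
\[
 \beta^iZ_{i+1}(\kappa)=\frac{(2i-2)!}{4^i(i-1)!\,(i+1)!}
 \Big(\frac2\alpha-2\Big)^i\big((3\alpha-2)i+1\big).
\]
In particular, $Z_{i+1}(\kappa)\le(4/\alpha^2)^i$.

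\begin{lem}\label{psht}
The PSHT satisfies \eqref{H}.
\end{lem}

\begin{proof}
The unimodular law has a bounded density with respect to that of
$\mathbf T_\kappa$, so we can work with the latter. Since $\alpha>2/3$, we
have $4\beta/\alpha^2=2(1-\alpha)/\alpha<1$. Choose $s>1$ so close to $1$
that $s\kappa<2/27$, and that the parameter $\alpha'$ corresponding to
$s\kappa$ satisfies $4\beta/\alpha'^2<1$. As $C_{p-i}/C_p\le\beta^i$, the
number $\Delta$ of new vertices found in any one step satisfies
\begin{equation}\label{mgf}
 \Ex\big(s^\Delta\mid\text{past}\big)
 \le s+2\sum_{i\ge1}\beta^iZ_{i+1}(s\kappa)=:M<\infty .
\end{equation}

Fix a set $J$ as in Section~\ref{sec:lightsets}. We can carry out round $i$
by peeling the boundary edge immediately to the left of $a_i$, for as long as
$a_i$ lies on the boundary. At the end of the round the explored part is
$H(\{a_1,\dots,a_i\})$, which determines $a_{i+1}$. So this is a legitimate
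peeling process.

If $p\ge3$, then by II) the next step cuts off the other boundary edge at
$a_i$, thereby ending the round, with probability at least $C_{p-1}/C_p$.
This is at least $\kappa$, because the probability in I) is at most $1$. If
$p=2$, then the next step makes $p=3$. Thus each pair of consecutive steps
ends a round with conditional probability at least $\kappa$.

Choose $\delta>0$ with $M^{2\delta}<s$. Let $t:=\lfloor\delta n\rfloor$, and
suppose that $|J|\le\kappa\delta n/2$. If $N(A(J))\ge n$, then either the
process lasts for more than $2t$ steps, or it finds at least $n-2$ new
vertices within $2t$ steps. By the last paragraph and \eqref{mgf},
\[
 \Pb\big(N(A(J))\ge n\big)
 \le\Pb\big(\mathrm{Bin}(t,\kappa)\le\kappa\delta n/2\big)+M^{2t}s^{2-n}
 \le Ce^{-cn},
\]
where $c$ and $C$ depend only on $\kappa$. Now take
$\eps\le\min\{1,\kappa\delta/2\}$ with $(e/\eps)^\eps<e^{c}$, and sum over all
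$J\subseteq\{1,\dots,n\}$ with $|J|\le\eps n$. By Observation~\ref{code} this
proves \eqref{H}.
\end{proof}

\subsection{The Poisson--Delaunay triangulation}

From now on $B(x,s)$ denotes a hyperbolic ball, and areas are hyperbolic. Let
$\Pi$ be a Poisson process of intensity $\lambda$ in $\Hy$. The
Poisson--Delaunay triangulation has vertex set $\Pi\cup\{0\}$ and root $0$,
and two vertices are adjacent when their Voronoi cells meet. In this
subsection we work with its natural drawing, in which edges are geodesics.

The next proof combines a coarse-graining by lattice animals, familiar from
the Euclidean case \cite{PR}, with the fact that the convex hull of $k$
points of $\Hy$ has area at most $\pi k$, which is also the source of
expansion in \cite{BPP}.

\begin{lem}\label{pd}
The Poisson--Delaunay triangulation satisfies \eqref{H}.
\end{lem}

\begin{proof}
For $b\ge1$, let $\Lambda\ni0$ be a maximal set of points at mutual distances
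at least $b$. Join two points of $\Lambda$ if their distance is at most $2b$.
Comparing areas shows that this graph has maximum degree
$\Delta\le Ce^{2b}$. An \emph{animal} is a finite connected subset of
$\Lambda$ containing $0$; there are at most $(e\Delta)^k$ animals of size $k$.

Call $x\in\Lambda$ \emph{occupied} if $B(x,b/2)$ meets $\Pi$. These events
are independent. So the probability that some animal of size $k$ has at most
$k/2$ occupied points is at most
\[
 (2e\Delta)^k\exp\big(-\lambda k\area(B(0,b/2))/2\big).
\]
We fix $b$ so large that this is at most $e^{-k}$ for every $k$. Below,
$L_1,L_2,L_3$ depend only on $b$, and $\delta\in(0,1)$ will be chosen at the
end.

Let $A\ni0$ be $\eps$-light with $N(A)=n$. Let $Y$ be the set of points of
$\Lambda$ within distance $b$ of the union of the Voronoi cells of $A$. That
union is connected and is covered by the closed balls of radius $b$ around
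the points of $Y$. Hence $Y$ is an animal.

We first bound its size. Suppose that $x\in Y$ is occupied, and that $y$ is a
point of the cell of $a\in A$ with $\dH(x,y)\le b$. Then $\dH(y,a)\le3b/2$,
and so $\dH(x,a)\le5b/2$. Thus $Y$ has at most $L_1|A|$ occupied points. We
set $\eps:=\delta/(2L_1)$, so that this is at most $\delta n/2$. It follows
that, outside an event of probability at most
$\sum_{k>\delta n}e^{-k}\le2e^{-\delta n}$, every such $A$ has
$|Y|\le\delta n$.

For $x\in Y$, let $m_x$ be the integer part of $\dH(x,\Pi\cup\{0\})$. Then
$m_0=0$, and $|m_x-m_y|\le2b+1$ when $x$ and $y$ are joined. So there are at
most $L_2^{\delta n}$ possibilities for the \emph{pattern}
$(Y,(m_x)_{x\in Y})$. A pattern determines the sets
\[
 F:=\bigcup_{x\in Y}\operatorname{int}B(x,m_x)
 \qquad\text{and}\qquad
 Q:=\operatorname{conv}\bigcup_{x\in Y}B(x,m_x+2b+1).
\]
By definition, $F$ contains no point of $\Pi$. If $w$ is a vertex in or
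adjacent to $A$, then its cell contains a point $y$ within distance $b$ of
some $x\in Y$. As $w$ is a nearest vertex to $y$, we have
$\dH(y,w)\le b+m_x+1$, and so $w\in Q$. By convexity $H(A)\subseteq Q$. Thus
$Q$ contains at least $n-1$ points of $\Pi$.

We claim that
\begin{equation}\label{areaQ}
 \area(Q)\le L_3\big(\area(F)+|Y|\big).
\end{equation}
To prove this, let $Z$ be the set of points of $\Lambda$ within distance
$m_x+4b+1$ of some $x\in Y$. Every closed half-plane meeting
$B(x,m_x+2b+1)$ contains a closed ball of radius $b$ that also meets it, and
hence contains a point of $Z$. Therefore $Q\subseteq\operatorname{conv}Z$,
and $\area(Q)\le\pi|Z|$. For each $y\in Z$, the ball $B(y,4b+3)$ contains a
point of $Y$ (if the corresponding $m_x$ is $0$) or an open unit ball lying
in $F$ (if $m_x\ge1$). As these balls have bounded overlap, \eqref{areaQ}
follows.

Now fix a pattern. If $\area(F)\ge\sqrt\delta\,n$, then $F$ avoids $\Pi$ with
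probability at most $e^{-\lambda\sqrt\delta\,n}$. Otherwise
$\area(Q)\le2L_3\sqrt\delta\,n$, and the probability that $Q$ contains $n-1$
or more points of $\Pi$ is at most
$\exp\big(1-n+2(e-1)\lambda L_3\sqrt\delta\,n\big)$. If $\delta$ is small
enough, both bounds remain exponentially small in $n$ after multiplication by
$L_2^{\delta n}$. This proves \eqref{H}.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{psht} and~\ref{pd}, both models satisfy \eqref{H}. Taking
$A=\{\rho\}$ there, and using $\deg(\rho)\le3N(\{\rho\})$, we see that
$\deg(\rho)$ has an exponential tail. So the exit measure exists by
Corollary~\ref{conv}. By Lemma~\ref{hull}, $G$ almost surely has anchored
inner expansion, with a constant depending only on $\kappa$ or $\lambda$. The
assertion now follows from Theorem~\ref{criterion}.
\end{proof}

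\section{Light tails do not suffice}\label{sec:light}

Our two counterexamples are modifications of the tessellation $\Tl$ of $\Hy$
by equilateral triangles in which every vertex has degree $10$. Let $a$ be
its edge length. The balls of radius $a/2$ around its vertices form its
circle packing. As $10$ is even, the edges of $\Tl$ line up into geodesics,
which we call \emph{walls}. The reflection in any wall is a symmetry of
$\Tl$. By Selberg's lemma, the symmetry group of $\Tl$ has a torsion-free,
orientation-preserving, normal subgroup $\Gamma$ of finite index. Let $\Phi$
be a bounded Borel fundamental domain of $\Gamma$.

Suppose that $G$ is a random triangulation drawn in $\Hy$, with a
$\Gamma$-invariant law and with $\Ex|V\cap\Phi|<\infty$. We root it in the
usual way, by setting
\begin{equation}\label{palm}
 \Ex f(G,\rho):=\frac{\Ex\sum_{v\in V\cap\Phi}f(G,v)}{\Ex|V\cap\Phi|}.
\end{equation}
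This law is unimodular, because for each $\gamma\in\Gamma$ the expected mass
sent from $\Phi$ to $\gamma\Phi$ equals that sent from $\gamma^{-1}\Phi$ to
$\Phi$. An event that depends only on the unrooted triangulation is null for
this law if and only if it is null for the original one.

To prove Theorem~\ref{nonholder} we make some of the walls highly conductive,
using the device of filling interstices mentioned in the introduction.

\begin{proof}[Proof of Theorem~\ref{nonholder}]
Let $\mathcal L$ be the $\Gamma$-orbit of a wall. It is infinite, and its
members are pairwise disjoint. Indeed, suppose that $\gamma L$ crosses $L$,
and let $\sigma$ be the reflection in $L$. Then
$\sigma\gamma\sigma\gamma^{-1}$ is a non-trivial rotation lying in $\Gamma$,
which is impossible as $\Gamma$ is discrete and torsion-free.

Give the walls $L\in\mathcal L$ independent labels $k(L)\in\{0,1,2,\dots\}$
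with a common law of unbounded support. For each edge $uv$ on such a wall
$L$, and each of the two faces $uvw$ containing it, insert into that face a
path $wx_1\cdots x_{k(L)}$, and join every $x_i$ to $u$ and $v$. Let $G$ be
the resulting simple triangulation. Each $x_i$ can be represented by the disc
inscribed in the interstice between the discs of $u$, $v$ and its predecessor
on the path. So $G$ is hyperbolic, with a packing that extends that of $\Tl$,
and we draw each vertex at the hyperbolic centre of its disc.

Vertices on $L\in\mathcal L$ have degree at most $20+4k(L)$, and all other
vertices have degree at most $20$. Hence \eqref{palm} gives
$\Pb(\deg(\rho)\ge j)\le\Pb(20+4k(L)\ge j)$ for $j>20$. We choose the law of
the labels so that this is at most $\min\{\eps_j,2^{-j}\}$. By
\cite[Theorem~1.3]{AHNR}, the exit measure exists and has no atoms.

Consider a wall $L\in\mathcal L$ with label $k\ge1$ and vertices
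$(v_j)_{j\in\Z}$. We claim that
\begin{equation}\label{hit}
 \Pb_{v_{i-1}}(\text{the walk visits }v_i)\ge1-C_0k^{-1/4}
 \qquad\text{for every }i,
\end{equation}
where $C_0$ is an absolute constant. Let $m:=\lceil\sqrt k\,\rceil$ and
$f(v_j):=\max\{0,1-|j-i|/m\}$. Extend $f$ by giving the value $f(v_j)$ to the
vertices inserted at the edge $v_jv_{j+1}$, and the value $0$ to all
remaining vertices. Then $\En(f)\le C(k/m+m)\le C\sqrt k$. By the Dirichlet
principle, the function $h(v):=\Pb_v(\text{the walk visits }v_i)$ satisfies
$\En(h)\le\En(f)$. On the other hand, $v_{i-1}$ is joined to $v_i$ by $2k$
edge-disjoint paths of length two, and so $\En(h)\ge k(1-h(v_{i-1}))^2$. This
proves \eqref{hit}.

As $\Gamma$ has finitely many orbits of directed edges of $\Tl$, it contains
a translation $\gamma$ along $L$, say with $\gamma v_j=v_{j+q}$ and $q\ge1$.
Since $\omega_{v_0}$ has no atoms, there is a closed arc $I$ with rational
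angles as endpoints that avoids the repelling fixed point of $\gamma$ and
satisfies $\omega_{v_0}(I)\ge1/2$. The law of $G$ is $\gamma$-invariant.
Applying the Poincar\'e recurrence theorem to each of the countably many
candidates for $I$, we see that almost surely
$\omega_{v_{qn}}(\gamma^nI)\ge1/2$ for infinitely many $n\ge1$. If
$k>C_0^4$, then for these $n$ we have
\[
 \omega_{v_0}(\gamma^nI)\ge\tfrac12\big(1-C_0k^{-1/4}\big)^{qn},
 \qquad\text{while}\qquad |\gamma^nI|\le Ce^{-aqn}.
\]
So no H\"older exponent of $\omega$ can exceed
$-a^{-1}\log(1-C_0k^{-1/4})$. Almost surely there are walls with arbitrarily
large labels, and the theorem follows.
\end{proof}

\section{The exponent $3/2$ is best possible}\label{sec:tight}

It remains to prove the second statement of Theorem~\ref{energy}. For this we
need discs for which \eqref{ring} is nearly sharp, so we can no longer keep
the packing of $\Tl$ intact. We control the new packing with the discrete
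Schwarz--Pick lemma of Beardon \& Stephenson. Recall that a finite simple
triangulation $Q$ of a closed disc has a \emph{maximal packing} in $\D$, in
which its boundary vertices are represented by horodiscs.

\begin{thm}[{\cite{BeSt90,BeSt91}, see also \cite{Ste}}]\label{SP}
In any packing of $Q$ in $\D$, the hyperbolic distance between the centres of
two interior vertices is at most what it is in the maximal packing. If
$Q_1\subseteq Q_2\subseteq\cdots$ exhaust a simple hyperbolic triangulation
$G$, then the hyperbolic radii and distances of their maximal packings
converge to those of the packing of $G$.
\end{thm}

\begin{obs}\label{tools}
There are constants $R_0,b>0$ for which the following hold.
\begin{enumerate}[A)]
\item Every simple triangulation with all degrees at least $7$ is hyperbolic,
and satisfies $R(v)\ge R_0$ for every $v$.
\item For every $M$ there is $M'\ge M$ with this property. If a simple
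hyperbolic triangulation $G$ contains all faces of $\Tl$ meeting $B(u,M')$,
where $u\in V(\Tl)$, then in the packing of $G$ we have
$\dH(z_h(u),z_h(v))\le M+1$ for every $v\in V(\Tl)\cap B(u,M)$.
\item Every ball $B$ of positive radius is contained in a convex polygon
$P(B)$ that is a union of faces of $\Tl$ and lies within distance $b$ of $B$.
\end{enumerate}
\end{obs}

\begin{proof}
For hyperbolicity in A) see \cite[Theorem~10.2]{HS95}. In the maximal packing
of a finite triangulated disc in $G$, consider an interior vertex of least
hyperbolic radius $R$. Each of its angles is at least the angle of an
equilateral triangle with side $2R$, which must therefore be at most
$2\pi/7$. This bounds $R$ from below, and the bound passes to the limit by
Theorem~\ref{SP}.

For B), apply the second part of Theorem~\ref{SP} to $\Tl$. We obtain a
finite triangulated disc $Q\subseteq\Tl$ around $u$, in whose maximal packing
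the distances in question are at most $M+1$. Choose $M'$ with
$Q\subseteq B(u,M')$, and apply the first part. By symmetry, the same $M'$
works for every $u$.

For C), let $P(B)$ be the intersection of all closed half-planes that contain
$B$ and are bounded by a wall. Suppose that $y$ is at distance more than $b$
from $B$. Let $v$ be a vertex within distance $a$ of the midpoint of the
shortest segment from $y$ to $B$. If $b$ is large then, as seen from $v$, all
of $B$ lies within angle $\pi/10$ of the direction opposite to that of $y$.
One of the five walls through $v$ makes an angle of at least $2\pi/5$ with
this direction, and so it separates $y$ from $B$. Thus $y\notin P(B)$.
\end{proof}

We will replace large balls of $\Tl$ by single vertices. Roughly, balls of
radius $\theta t$ and density $e^{-t}$ give rise to vertices of degree
$e^{\theta t}$, the nearest of which has Euclidean radius $e^{-(1-\theta)t}$.
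That vertex contributes $e^{(3\theta-2)t}$ to the energy, which explains the
threshold $\theta=2/3$.

\begin{proof}[Proof of the second statement of Theorem~\ref{energy}]
Let $0<p<3/2$. Choose $\theta\in(2/3,1)$ with $p\theta<1$, and then $\eta>0$
with
\begin{equation}\label{theta}
 \theta\ge2(1+2\eta)(1-\theta).
\end{equation}
Choose $M>2a+1$ with $M+1\le(1+\eta)(M-2a)$, and let $M'$ be as in
Observation~\ref{tools}. By enlarging $M'$, we may assume that any two
vertices $u,v$ of $\Tl$ with $\dH(u,v)\le M$ are joined by a path of $\Tl$
inside $B(u,M')$.

For $d\ge7$, the regular tessellation by triangles with vertex degree $d$ has
an edge length $2t$ that tends to infinity with $d$. Its vertices have mutual
distances at least $2t$, and every point of $\Hy$ is within distance $t+1$ of
one of them. Choose a sequence $t_1,t_2,\dots$ of such values with
$(1-\theta)t_{n+1}\ge2t_n$. We will take $t_1$ large. The constants $c,C$
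below may depend on the choices of the last paragraph, but not on this
sequence.

\medskip
{\bf The construction.} Let $\Lambda_n$ be the vertex set of a random
isometric copy of the tessellation with edge length $2t_n$, whose law is
isometry-invariant. Such a law exists because the symmetry group of the
tessellation is a cocompact lattice. We take the $\Lambda_n$ to be
independent. The intensity of $\Lambda_n$ is at most
$1/\area(B(0,t_n))\le Ce^{-t_n}$.

The balls $B(x,\theta t_n)$ with $x\in\Lambda_n$ are the balls of
\emph{level} $n$. We \emph{keep} a ball if it is at distance more than $2b+1$
from all balls of higher levels. For large $t_1$, the polygons $P(B)$ of the
kept balls are at mutual distances at least $1$. We delete everything in the
interior of each of these polygons. We then put a new vertex, its \emph{hub},
at the centre of $B$, and join it to all vertices on the boundary of $P(B)$.
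Let $G$ be the resulting simple triangulation.

By convexity, a boundary vertex of $P(B)$ retains at least six of its edges.
So all vertices other than hubs have degrees between $7$ and $11$. Since the
perimeter of convex sets is monotone, a hub of level $n$ has degree between
$ce^{\theta t_n}$ and $Ce^{\theta t_n}$. Thus Observation~\ref{tools}~A)
applies to $G$. The law of $G$ is $\Gamma$-invariant, and since
$\sum_ne^{-t_n}e^{p\theta t_n}<\infty$, the rooting \eqref{palm} satisfies
$\Ex\deg(\rho)^p<\infty$.

\medskip
{\bf The distance to a hub.} For $v\in V(\Tl)$, let $\bar v$ be $v$ itself if
$v\in V(G)$, and otherwise the hub that replaced it. Fix $o\in V(\Tl)$. Let
$B_n$ be the ball of level $n$ whose centre is nearest to $o$. As the levels
are independent, the probability that $o\in P(B_n)$ or that $B_n$ is not kept
is at most
\[
 Ce^{-(1-\theta)t_n}+C\sum_{m>n}e^{\theta t_n-(1-\theta)t_m}
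 \le C\sum_{m\ge1}e^{-(1-\theta)t_m/2}.
\]
This is at most $1/4$ if $t_1$ is large.

Suppose that $o\notin P(B_n)$. The shortest segment from $o$ to $B_n$ has
length at most $(1-\theta)t_n+1$. It lies in the Voronoi cell of the centre
of $B_n$ with respect to $\Lambda_n$, and so it has distance at least
$(1-\theta)t_n$ from every other ball of level $n$. Divide it into as few
pieces of length at most $M-2a$ as possible. Choose a vertex of $\Tl$ within
distance $a$ of each division point, starting with $o$ and ending in
$P(B_n)$. Join each of these vertices $u$ to the next one by a path of $\Tl$
inside $B(u,M')$, and stop at the first vertex in $P(B_n)$. We obtain paths
from $u_{i}$ to $u_{i+1}$ for $0\le i<s$, which we call \emph{steps}. Here
$u_0=o$, the vertex $u_s$ lies on the boundary of $P(B_n)$, and
\[
 s\le\frac{(1-\theta)t_n}{M-2a}+2 .
\]
All these choices depend only on $\Lambda_n$.

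Let $W_i$ be the sum of $t_m$ over all balls of levels $m\ne n$ that come
within distance $M'+b+a$ of $u_i$. By independence,
\begin{equation}\label{W}
 \Ex(W_i\mid\Lambda_n)\le C\sum_{m\ge1}t_me^{-(1-\theta)t_m},
\end{equation}
which tends to $0$ as $t_1\to\infty$.

Suppose also that $B_n$ is kept, and consider the distance from
$z_h(\bar u_i)$ to $z_h(\bar u_{i+1})$ in the packing of $G$. If $W_i=0$ and
$u_i$ is at distance more than $M'+b+a$ from $B_n$, then this distance is at
most $M+1$ by Observation~\ref{tools}~B). The second of these conditions
fails for at most $C$ steps. Any step, rerouted through the hubs of the
polygons whose interiors it enters, becomes a walk of bounded length in $G$
that uses no hub of level $n$. So by \eqref{ring} the distance is always at
most $C(1+W_i)$. Since $W_i\ge1$ whenever $W_i\ne0$, we obtain
\[
 \dH\big(z_h(\bar o),z_h(u_s)\big)
 \le(1+\eta)(1-\theta)t_n+C+C\sum_{i<s}W_i .
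\]
By \eqref{W} and Markov's inequality, if $t_1$ is large then the last term
exceeds $\eta(1-\theta)t_n$ with probability at most $1/4$. To summarise, for
each $n$ the following holds with probability at least $1/2$: there is a hub
$h_n\ne\bar o$ of level $n$, with a neighbour $u_s$ of degree at most $11$,
such that
\begin{equation}\label{near}
 \dH\big(z_h(\bar o),z_h(u_s)\big)\le(1+2\eta)(1-\theta)t_n+C .
\end{equation}

\medskip
{\bf The energy.} Normalise the packing of $G$ so that $z_h(\bar o)=0$. If
\eqref{near} holds, then by \eqref{ring},
\[
 0\le\dH(0,z_h(h_n))-R(h_n)\le(1+2\eta)(1-\theta)t_n+C .
\]
Since $R(h_n)\ge R_0$, formula \eqref{radius} yields
$r(h_n)\ge ce^{-(1+2\eta)(1-\theta)t_n}$. Hence $\deg(h_n)r(h_n)^2\ge c$ by
\eqref{theta}. With probability at least $1/2$ this happens for infinitely
many $n$, and then $\En(z)=\infty$ by \eqref{Ez}.

The event $\En(z)=\infty$ depends on neither the root nor the normalisation.
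So it has positive probability under \eqref{palm}, and conditioning on it
preserves unimodularity. We obtain a simple unimodular hyperbolic
triangulation with $\Ex\deg(\rho)^p<\infty$ for which $\En(z)=\infty$ almost
surely.
\end{proof}

\end{document}
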